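\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\title{Fluctuations in the vertical Sato--Tate law for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the error term in Birch's theorem on the Frobenius traces of all
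elliptic curves over $\F_p$. We show that, for a typical prime and a typical
endpoint, the error in the number of curves has exact order
$\sqrt{p\log p}$. For almost all $p\in(X,2X]$, the number of curves with
trace in a random interval $(x,x+h]$ is asymptotically Gaussian whenever
$h\to\infty$ and $h\le X^{1/4}$. The normalizing variance is
$(4p-x^2)\log h/(6\pi^2)$. The proofs are unconditional. They use a periodic
expansion of class numbers, large sieve inequalities for primes, and a
martingale built from frequency blocks.
\end{abstract}

\section{Introduction}

Equidistribution theorems describe how Frobenius traces are spread out in a
family of curves over a finite field. They seldom reveal the true size of
the deviation from the limiting law. The basic example is the theorem of
Birch \cite{Birch}: the traces of all elliptic curves over $\F_p$ follow the
semicircle law as $p\to\infty$. Deligne's bound gives a relative error
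$O(p^{-1/4})$, and Murty--Prabhu \cite[Section~4]{MP} raised the problem of
finding the optimal error term. Here we determine its typical order of
magnitude, and we find the limiting distribution of the error in short
intervals.

Let $p>3$ be prime and put $a_p(E):=p+1-\#E(\F_p)$. Define
\[
 N_p(x):=\sum_{E:\ a_p(E)\le x}\frac2{|\Aut E|},\qquad
 R_p(x):=N_p(x)-\frac1\pi\int_{-\infty}^x(4p-t^2)_+^{1/2}\,dt,
\]
where $E$ runs over the $\F_p$-isomorphism classes of elliptic curves. The
total mass is $2p$, and all but $O(1)$ classes have weight one. Birch's
theorem states that $R_p(x)=o(p)$.

Let $\cP_X$ be the set of primes in $(X,2X]$, and let $\E_X$ denote the
average over $p\in\cP_X$. For a given $p$, let $\PP_p$ be the uniform
probability measure for $x$ in the Hasse interval $[-2\sqrt p,2\sqrt p]$.

\begin{theorem}\label{thm:order}
For fixed $0<\delta<1$, and uniformly for $|x|\le(2-\delta)\sqrt X$,
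\begin{equation}\label{eq:upper}
 \E_X R_p(x)^2\ll_\delta X\log X.
\end{equation}
This order is exact. For every $\varepsilon>0$ there is $C>1$ such that, for
all large $X$,
\begin{equation}\label{eq:order}
 \E_X\,\PP_p\left(C^{-1}\le\frac{|R_p(x)|}{\sqrt{p\log p}}\le C\right)
 \ge1-\varepsilon.
\end{equation}
\end{theorem}

Counting Weierstrass equations $y^2=x^3+ax+b$ multiplies $N_p$ by $(p-1)/2$.
In that normalization the typical error has order $p^{3/2}\sqrt{\log p}$,
whereas the classical bound is $O(p^{7/4})$.

The lower bound in \eqref{eq:order} comes from a limit theorem. The error
in the number of curves with trace in $(x,x+h]$ is
\[
 \Delta_p(x,h):=R_p(x+h)-R_p(x).
\]
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:clt}
Let $X\to\infty$ and $h\to\infty$, with $h\le X^{1/4}$. Then
\begin{equation}\label{eq:clt}
 \E_X\sup_{z\in\R}\left|\PP_p\left(
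 \Delta_p(x,h)\le z\sqrt{\frac{(4p-x^2)\log h}{6\pi^2}}\right)
 -\Phi(z)\right|\longrightarrow0.
\end{equation}
\end{theorem}

Thus the Gaussian law holds for each individual prime outside a subset of
$\cP_X$ of relative size $o(1)$. The range $h\le X^{1/4}$ is the one in which
the classical error term is at least as large as the main term. The interval
contains about $h$ isogeny classes, whose sizes fluctuate on the scale
$\sqrt p$. Independent fluctuations would give a variance of order $ph$. The
order $p\log h$ reflects strong cancellation between neighboring classes.

Both theorems concern typical primes and endpoints. We do not determine the
maximal order of $R_p$. Nor do we prove a limit law for $R_p(x)$ itself, or
for intervals longer than $X^{1/4}$.

\subsection{Relation to earlier work}
The bound $R_p(x)\ll p^{3/4}$ was noted by Banks--Shparlinski \cite{BS}.
Murty--Prabhu \cite{MP} derived it from the Eichler--Selberg trace formula.
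Shorter intervals were treated on average by Baier--Zhao \cite{BZ}.
David--Koukoulopoulos--Smith \cite{DKS}, starting from Gekeler's product
formula \cite{Gekeler}, proved the expected asymptotic for every prime and
every $h\ge p^\varepsilon$. Their error term saves an arbitrary power of
$\log p$ over the main term.

The error $R_p$ is a linear combination of traces of Hecke operators. The
variance of these traces over weights of size at least about $\sqrt p$ was
studied by Jung--Sardari \cite{JS}. The large sieve of
Deshouillers--Iwaniec \cite{DI} leads to \eqref{eq:upper} with
$X^{1+\varepsilon}$ on the right. It does not give the power of the
logarithm, a lower bound, or a limit law. We know of no earlier result of
these kinds for $R_p$.

Several of our tools come from the study of the modular surface. The
expansion of class numbers in Kloosterman sums goes back to Kuznetsov and
Bykovskii; see Soundararajan--Young \cite{SY}. Periodic approximation of
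the length multiplicities is due to Bogomolny--Leyvraz--Schmit \cite{BLS}
and Peter \cite{Peter}, and Rudnick \cite{Rudnick} used it in a central
limit theorem for the spectrum. Lutsko \cite{Lutsko} combines mean-square
periodic approximation of three-squares multiplicities with a profinite
probability model, and we use the same combination for class numbers. A
logarithmic mean square also occurs in the three-dimensional sphere problem;
see Bleher--Dyson \cite{BD}. Approximating separated frequency blocks by
martingale differences is a standard device for lacunary series \cite{PS}.

\subsection{Proof outline}
The curves of trace $t$ have total weight $H(4p-t^2)$, a Hurwitz class
number. We prove a smoothly truncated form of the expansion
\[
 H(4p-t^2)\approx\frac{\sqrt{4p-t^2}}\pi
 \sum_{s\ge1}\frac1{J_2(s)}\sum_{b\bmod s}^*S(b^2,p;s)\,e(bt/s),
\]
where $S$ is the Kloosterman sum and $J_2(s)\asymp s^2$. Summation over $t$
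divides each coefficient by $b/s$. The frequency $b/s$ then has energy about
$1/(b^2s)$. Hence every dyadic range of denominators below $h$ contributes
equally, which explains the logarithm.

The large sieve compares a random prime with a random unit of the profinite
integers. In this model we can control moments only up to order four, so the
method of moments is unavailable. Instead we group the frequencies into
separated blocks. As functions of $x$, these are close to martingale
differences, for which fourth moments suffice. The conditional variance
might depend on the residue of $p$ modulo small primes. A local identity
shows that this dependence cancels exactly.

For Theorem~\ref{thm:order} we must also treat denominators near $\sqrt X$,
where the comparison with the model loses a logarithm. These correspond to
cusp forms of small weight, and we treat them with the trace formula and an
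automorphic large sieve.

\subsection*{Notation}
Put $e(x):=e^{2\pi ix}$. The letters $p,\ell$ denote primes, $\tau$ is the
divisor function, and
\[
 J_2(s):=s^2\prod_{\ell\mid s}(1-\ell^{-2}).
\]
A star restricts a sum to reduced residues. We write
$\|G\|_X^2:=\E_X|G(p)|^2$. Fix $0<\delta<1$ and set
\[
 I_X:=[-(2-\delta)\sqrt X,(2-\delta)\sqrt X].
\]
Implied constants may depend on $\delta$, and on $\varepsilon$ or $A$ when
these occur in an exponent. Dependence on the block parameter $B$ of
Section~\ref{sec:periodic} is always shown.

\section{Preliminaries}

\subsection{Class numbers and traces}
Let $H(D)$ be the number of $\mathrm{SL}_2(\Z)$-classes of positive definite
integral binary quadratic forms $F$ of discriminant $-D$, counted with
weight $2/|\Aut F|$. Put $H(D):=0$ for $D<0$. Deuring's theorem (see
\cite{Lenstra}) gives
\begin{equation}\label{eq:Deuring}
 N_p(x)=\sum_{t\le x}H(4p-t^2),\qquad \sum_{t\in\Z}H(4p-t^2)=2p.
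\end{equation}
Let $U_k(\cos\theta):=\sin((k+1)\theta)/\sin\theta$. Let $\mathcal B_k$ be
the Hecke eigenbasis of the cusp forms of weight $k$ and level one, with
normalized eigenvalues $\lambda_f(p)$. Then $|\mathcal B_k|\ll k$, and
$|\lambda_f(p)|\le2$ by Deligne. For even $k\ge2$, the Eichler--Selberg
formula (see \cite{MP}) reads
\begin{equation}\label{eq:ES}
 \sum_tU_k\left(\frac t{2\sqrt p}\right)H(4p-t^2)
 =-2\sqrt p\sum_{f\in\mathcal B_{k+2}}\lambda_f(p)-2p^{-k/2}.
\end{equation}
For odd $k$ the left side is zero.

\subsection{Kloosterman sums}
Let $U$ be Haar distributed on
$\widehat\Z^\times=\prod_\ell\Z_\ell^\times$, and let $\E$ denote
expectation over $U$. The coordinates of $U$ are independent. The characters
of this group are the primitive Dirichlet characters.

Put $S(m,u;s):=\sum_{a\bmod s}^*e((m\bar a+ua)/s)$. This sum is real. For
$(u,s)=1$ we have the Weil--Estermann bound and twisted multiplicativity
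\cite{IK}:
\begin{gather}
 |S(m,u;s)|\le\tau(s)\sqrt s,\label{eq:Weil}\\
 S(m,u;s_0s_1)=S(m\bar s_1^{\,2},u;s_0)\,S(m\bar s_0^{\,2},u;s_1)
 \qquad((s_0,s_1)=1).\label{eq:mult}
\end{gather}
Let $\nu\ge2$ and $\ell\nmid u$. Averaging over the shifts
$a\mapsto a+j\ell^{\nu-1}$ shows that
\begin{equation}\label{eq:vanish}
 S(m,u;\ell^\nu)=0\quad\text{unless $mu$ is a nonzero square modulo $\ell$}.
\end{equation}

Now let $(m,s)=1$, so that $S(m,u;s)=S(1,mu;s)$. For a character $\chi$
modulo $s$, opening the sum gives
\begin{equation}\label{eq:Mellin}
 \E[\chi(U)S(m,U;s)]=\frac{\bar\chi(m)\,\mathfrak g(\chi)^2}{\varphi(s)},
 \qquad \mathfrak g(\chi):=\sum_{a\bmod s}^*\chi(a)e(a/s).
\end{equation}
If $\chi$ has conductor $s/k$, then $|\mathfrak g(\chi)|^2=s/k$ when $k$ is
squarefree and prime to $s/k$, and $\mathfrak g(\chi)=0$ otherwise. In
particular, for $\nu\ge2$ the function $S(m,\cdot\,;\ell^\nu)$ involves only
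characters of conductor exactly $\ell^\nu$. Together with Parseval,
\eqref{eq:Mellin} also gives
\begin{equation}\label{eq:moments}
 \E S(m,U;\ell)=\frac1{\ell-1},\qquad
 \E S(m,U;\ell^\nu)^2=
 \begin{cases}\ell-(\ell-1)^{-1},&\nu=1,\\ \ell^\nu,&\nu\ge2.\end{cases}
\end{equation}

\subsection{Large sieve inequalities}
\begin{lemma}\label{lem:transfer}
Let $G$ be a linear combination of primitive characters of conductor at most
$Q\le X$. Then
\[
 \|G\|_X^2\ll\Lambda(Q)\,\E|G(U)|^2.
\]
One may always take $\Lambda(Q)=(1+Q^2/X)\log X$. If $Q\le X^{1/2-\eta}$
with $\eta>0$, one may take $\Lambda(Q)=1/\eta$.
\end{lemma}
\begin{proof}
The first assertion is the dual of the multiplicative large sieve. The
Bombieri--Davenport inequality \cite[Th\'eor\`eme~8]{Bombieri} gives
\[
 \sum_{q\le\sqrt X}\log\frac{\sqrt X}q
 \sum_{\substack{\chi\bmod q\\ \text{primitive}}}
 \Bigl|\sum_{p\in\cP_X}c_p\chi(p)\Bigr|^2\ll X\sum_{p\in\cP_X}|c_p|^2.
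\]
For the second assertion, keep the terms $q\le Q$, dualize, and use
$|\cP_X|\asymp X/\log X$.
\end{proof}

We also need an analogue for cusp forms. There is an absolute constant
$0<c_0<1$ with the following property. If $1\le T\le X^{c_0}$,
$X\le y\le2X$, and $f$ runs over the eigenforms of level one and weight at
most $X^{c_0}$, then
\begin{equation}\label{eq:TZ}
 \sum_{y<p\le ye^{1/T}}\Bigl|\sum_f\beta_f\lambda_f(p)\Bigr|^2
 \ll\frac X{T\log X}\sum_f|\beta_f|^2.
\end{equation}
This is the dual of the second inequality of Thorner--Zaman
\cite[Theorem~4.2]{TZ}, applied to $\mathrm{GL}_2$ over $\mathbb Q$ with
$z=X^{1/100}$.

\section{Periodic approximation of the class numbers}\label{sec:periodic}

\begin{lemma}\label{lem:expansion}
There are smooth functions $w_s$ on $(0,\infty)$ such that, for $p\in\cP_X$
and integers $t$ with $4p-t^2\ge\delta X$,
\begin{equation}\label{eq:expansion}
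 H(4p-t^2)=\sum_{s\le X^{2/3}}w_s(4p-t^2)
 \sum_{b\bmod s}^*S(b^2,p;s)\,e(bt/s)+O(X^{-1}).
\end{equation}
For $D\asymp X$ and $i=0,1,2$, they satisfy
\begin{align}
 D^iw_s^{(i)}(D)&\ll\sqrt X\,s^{-2}(1+s/\sqrt X)^{-2},\label{eq:w1}\\
 D^i\frac{d^i}{dD^i}\left(w_s(D)-\frac{\sqrt D}{\pi J_2(s)}\right)
 &\ll s^{-1}\log X.\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
For $v>0$ put
\[
 W(v):=2\sum_{d\ge1}(4\pi d^2v-1)e^{-2\pi d^2v},\qquad
 \Omega(v):=v\sum_{j\ge1}W(jv).
\]
With $\vartheta(y):=\sum_{d\in\Z}e^{-\pi d^2y}$, we have
\[
 W(y/2)=1-2\sqrt y\,\frac d{dy}\bigl(\sqrt y\,\vartheta(y)\bigr)
       =1-2\sqrt y\,\frac d{dy}\vartheta(1/y).
\]
Thus $W$ is smooth on $[0,\infty)$, and all its derivatives decay rapidly.
Set $W_0:=W$ and $W_{i+1}:=(vW_i)'$. Then
$(v\partial_v)^i\Omega=v\sum_jW_i(jv)$ is a Riemann sum for
$\int_0^\infty W_i$. This integral is $\zeta(2)/\pi=\pi/6$ for $i=0$, and
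zero for $i\ge1$. Hence, for $i\le2$,
\begin{equation}\label{eq:Omega}
 (v\partial_v)^i\Omega\ll(1+v)^{-A},\qquad
 (v\partial_v)^i(\Omega-\pi/6)\ll\min(1,v).
\end{equation}

Let $F$ be a positive form of discriminant $-D$, where $D=4p-t^2$. Poisson
summation shows that $\Theta(y):=\sum_{n\in\Z^2}e^{-2\pi yF(n)/\sqrt D}$
satisfies $\Theta(y)=y^{-1}\Theta(1/y)$. Therefore
$\Theta(1)+2\Theta'(1)=0$, which says that
\[
 1=\frac12\sum_{n\text{ primitive}}W\bigl(F(n)/\sqrt D\bigr).
\]
Multiply by $2/|\Aut F|$ and sum over the classes of $F$. The classes of
pairs $(F,n)$ with $n$ primitive and $F(n)=q$ correspond to the residues
$\beta$ modulo $2q$ with $\beta^2\equiv-D\pmod{4q}$. Writing $\beta=2y-t$
gives
\[
 H(D)=\sum_{q\ge1}W(q/\sqrt D)\,
 \#\{y\bmod q:y^2-ty+p\equiv0\ (\mathrm{mod}\ q)\}.
\]
By orthogonality and the substitution $m=-ay$, the last count is
\[
 \sum_{r\mid q}\frac1r\sum_{a\bmod r}^*\ \sum_{y\bmod r}
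 e\left(\frac{a(y^2-ty+p)}r\right)
 =\sum_{r\mid q}\frac1r\sum_{m\bmod r}S(m^2,p;r)\,e(mt/r).
\]
Consequently
\[
 H(D)=\sqrt D\sum_{r\ge1}\frac{\Omega(r/\sqrt D)}{r^2}
       \sum_{m\bmod r}S(m^2,p;r)\,e(mt/r).
\]
The terms $r>X^{2/3}$ are negligible by \eqref{eq:Omega}. In the others
$p\nmid r$. Write $m=gb$ and $r=gs$ with $(b,s)=1$. By \eqref{eq:mult} and
\eqref{eq:vanish}, $S(g^2b^2,p;gs)$ equals $\mu(g)S(b^2,p;s)$ if $(g,s)=1$,
and is zero otherwise. This proves \eqref{eq:expansion} with
\[
 w_s(D):=\frac{\sqrt D}{s^2}\sum_{(g,s)=1}\frac{\mu(g)}{g^2}\,
          \Omega(gs/\sqrt D),
\]
since the restored terms with $gs>X^{2/3}$ are again negligible. The bounds
\eqref{eq:w1} and \eqref{eq:w2} follow from \eqref{eq:Omega} and
$\sum_{(g,s)=1}\mu(g)g^{-2}=6s^2/(\pi^2J_2(s))$.
\end{proof}

From now on, a \emph{frequency} is a nonzero rational
$\xi=b/s\in(-1/2,1/2]$ in lowest terms, with $s\ge2$. Put
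\[
 S_\xi(u):=S(b^2,u;s),\qquad
 \varrho(s):=\frac s{\varphi(s)}\sum_{k\mid s}k^{-1/2},\qquad
 r(\xi):=\begin{cases}1,&|b|<\sqrt s,\\ \tau(s),&|b|\ge\sqrt s.\end{cases}
\]
The multiplicative function $\varrho$ satisfies
$\varrho(\ell^\nu)=1+O(\ell^{-1/2})$, so $\sum_{s\le Q}\varrho(s)\ll Q$.

\begin{lemma}\label{lem:meansquare}
Let $Q\le X$. Suppose that $|z_\xi(y)|+X|z_\xi'(y)|\le s^{-2}Z_\xi$ on
$[X,2X]$. Then
\[
 \Bigl\|\sum_{\xi:\ s\le Q}z_\xi(p)S_\xi(p)\Bigr\|_X^2
 \ll\Lambda(Q)\sum_{\xi:\ s\le Q}\frac{\varrho(s)r(\xi)}{s^3}Z_\xi^2.
\]
\end{lemma}

\begin{proof}
Suppose first that the $z_\xi$ are constant. Let $G_{s,k}$ be the component
of $\sum_bz_{b/s}S_{b/s}$ of conductor exactly $s/k$. By \eqref{eq:Mellin},
\[
 \E|G_{s,k}|^2
 \le\frac{s^2}{k^2\varphi(s)^2}\sum_{\chi\bmod s}
       \Bigl|\sum_bz_{b/s}\bar\chi(b^2)\Bigr|^2
 \ll\frac{s^2}{k^2\varphi(s)}\sum_br(b/s)|z_{b/s}|^2.
\]
Indeed, a unit modulo $s$ has $O(\tau(s))$ square roots, and at most two of
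them satisfy $|b|<\sqrt s$. For fixed $k$, the functions $G_{s,k}$ are
orthogonal. Cauchy--Schwarz in $k$ therefore gives
\[
 \E\Bigl|\sum_\xi z_\xi S_\xi\Bigr|^2
 \ll\sum_kk^{3/2}\sum_{s:\ k\mid s}\E|G_{s,k}|^2
 \ll\sum_\xi s\varrho(s)r(\xi)|z_\xi|^2.
\]
Now apply Lemma~\ref{lem:transfer}. In general, put
$G_y:=\sum z_\xi(y)S_\xi$. Then
\[
 |G_p(p)|\le|G_X(p)|+\int_X^{2X}|\partial_yG_y(p)|\,dy,
\]
and Minkowski's inequality reduces the claim to the constant case.
\end{proof}

\begin{proposition}\label{prop:short}
Fix $0<c<1/2$. Uniformly for $x\in I_X$ and $1\le h\le X^{1/2-c}$,
\[
 \|\Delta_p(x,h)\|_X^2\ll_cX\log(2h).
\]
\end{proposition}

\begin{proof}
Insert \eqref{eq:expansion} into \eqref{eq:Deuring}. By \eqref{eq:w2}, the
term $s=1$ cancels the semicircle integral up to $O(\sqrt X+h\log X)$. Thus
\begin{equation}\label{eq:Delta}
 \Delta_p(x,h)=\sum_{\xi:\ s\le X^{2/3}}z_\xi(p)S_\xi(p)+O_c(\sqrt X),
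 \qquad z_\xi(y):=\sum_{x<t\le x+h}w_s(4y-t^2)e(\xi t).
\end{equation}
Partial summation and \eqref{eq:w1} show that Lemma~\ref{lem:meansquare}
applies with
\[
 Z_\xi\ll\sqrt X\,(1+s/\sqrt X)^{-2}\min(h,|\xi|^{-1}).
\]
For each $s$ and every $B\ge1$,
\begin{equation}\label{eq:bsum}
 \frac1{s^3}\sum_{|b|\ge B}r(b/s)\min(h,s/|b|)^2
 \ll\frac{\min(s/B,h)}{s^2}+\frac{\tau(s)}{s^{3/2}}.
\end{equation}
The last term accounts for all $|b|\ge\sqrt s$.

Take $B=1$. For $s\le X^{1/2-c/2}$ we have $\Lambda\ll_c1$, and these
frequencies contribute $O_c(X\log(2h))$ to the squared norm. A dyadic range
$s\asymp Q\ge X^{1/2-c/2}$ has squared norm
\[
 \ll X(\log X)(h/Q+Q^{-1/3}).
\]
This saves a fixed power of $X$. The $O(\log X)$ such ranges therefore have
total norm $O_c(\sqrt X)$.
\end{proof}

We now isolate the frequencies that carry the variance. Until the end of
Section~\ref{sec:clt}, assume that $h\to\infty$ and $h\le X^{1/4}$. Fix an
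integer $B\ge3$, and put $M:=B^2$ and $\gamma:=1/(2M^2)$. For
$2\le j<M-B$ define the block
\[
 \Xi_j:=\{\xi=b/s:\ |b|\le B,\ h^{j/M}<|\xi|^{-1}\le h^{(j+1)/M-2\gamma}\}.
\]
Every denominator in a block satisfies
\begin{equation}\label{eq:smax}
 s\le Bh^{1-1/B}.
\end{equation}
Set
\[
 a_\xi(u):=\frac{S_\xi(u)}{J_2(s)}\,\frac{e(\xi h)-1}{2\pi i\xi},\qquad
 f_j(x):=\sum_{\xi\in\Xi_j}a_\xi\,e(\xi x),\qquad
 V_j:=\sum_{\xi\in\Xi_j}|a_\xi|^2.
\]
These quantities are evaluated at $u=p$ under $\E_X$, and at $u=U$ under
$\E$. Since $a_{-\xi}=\overline{a_\xi}$, the function $f_j$ is real. By
\eqref{eq:Weil},
\begin{equation}\label{eq:abound}
 |a_\xi|\ll s^{-1}|S_\xi|\ll\tau(s)s^{-1/2}\ll_Bh^\varepsilon|\xi|^{1/2},
 \qquad V_j\ll_Bh^\varepsilon.
\end{equation}
In limits, $B$ stays fixed unless we say otherwise.

\begin{proposition}\label{prop:approx}
Uniformly for $x\in I_X$,
\[
 \Bigl\|\frac{\pi\Delta_p(x,h)}{\sqrt{4p-x^2}}-\sum_jf_j(x)\Bigr\|_X^2
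 \ll B^{-1}\log h+O_B(1).
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:Delta} with $c=1/4$, and note that $4p-x^2\asymp X$. The
frequencies with $s>X^{3/8}$ have norm $O(\sqrt X)$, as above. For the rest
we apply Lemma~\ref{lem:meansquare} with $\Lambda\ll1$.

By \eqref{eq:bsum}, the frequencies with $|b|>B$ contribute
$O(XB^{-1}\log(2Bh)+X)$ to the squared norm. Next consider the frequencies
with $|b|\le B$ that lie in no block. Those with $|b|\ge\sqrt s$ or $s>|b|h$
contribute $O(X)$. For each $b$, the remaining denominators lie in at most
$M$ intervals, of total logarithmic length $O(B^{-1}\log h)$. Their
contribution is
\[
 \ll X\sum_bb^{-2}\sum_s\frac{\varrho(s)}s\ll X(B^{-1}\log h+M).
\]

Finally let $\xi$ belong to a block. By \eqref{eq:w2} and \eqref{eq:smax},
the function
\[
 t\longmapsto w_s(4y-t^2)-\frac{\sqrt{4y-x^2}}{\pi J_2(s)}
\]
has supremum and total variation
$O(s^{-1}\log X+s^{-2}h)=O_B(s^{-2}X^{1/3})$ on $[x,x+h]$. The same holds
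after applying $X\partial_y$. Also
$\sum_{x<t\le x+h}e(\xi t)=\int_x^{x+h}e(\xi t)\,dt+O(1)$. Hence
\[
 z_\xi(y)-\frac{\sqrt{4y-x^2}}{\pi J_2(s)}\,
           \frac{e(\xi h)-1}{2\pi i\xi}\,e(\xi x)
\]
satisfies the hypothesis of Lemma~\ref{lem:meansquare} with
$Z_\xi\ll_B\sqrt X+X^{1/3}s$. These differences contribute $O_B(X)$.
\end{proof}

\section{The limiting variance}

We show that $V_j/\log h$ is asymptotically constant. An individual square
$S_\xi(p)^2$ does correlate with the quadratic characters of $p$. The
following identity makes these correlations cancel when all powers of a
prime are included.

\begin{lemma}\label{lem:local}
For a real character $\chi$ of $\Z_\ell^\times$,
\[
 \sum_{\nu\ge1}\ell^{-2\nu}\,\E[\chi(U)S(1,U;\ell^\nu)^2]
 =\begin{cases}(\ell+1)/\ell^2,&\chi=1,\\0,&\chi\ne1.\end{cases}
\]
\end{lemma}

\begin{proof}
The case $\chi=1$ follows from \eqref{eq:moments}. Let $\ell$ be odd and let
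$\chi$ be the Legendre symbol. For $\nu\ge2$ the expectation is $\ell^\nu$,
by \eqref{eq:vanish} and \eqref{eq:moments}. For $\nu=1$, open the square,
sum over $u$, and put $a'=ca$:
\begin{align*}
 \sum_{u\bmod\ell}\chi(u)S(1,u;\ell)^2
 &=\mathfrak g(\chi)\sum_{a,a'\bmod\ell}^*\chi(a-a')\,
     e\left(\frac{\bar a-\bar a'}\ell\right)\\
 &=\mathfrak g(\chi)^2\chi(-1)\sum_{c\ne0,1}\chi(c)=-\ell.
\end{align*}
The series is therefore $-1/(\ell(\ell-1))+\sum_{\nu\ge2}\ell^{-\nu}=0$.

Now let $\ell=2$. For $\nu=1,2,3,4$, direct evaluation gives the following
values of $S(1,u;2^\nu)^2$:
\[
 1,\qquad4,\qquad16\cdot\ind_{u\equiv3\ (4)},\qquad
 32\cdot\ind_{u\equiv1\ (4)}.
\]
The substitution $a\mapsto a+2^{\nu-3}$ multiplies $S(1,u;2^\nu)$ by
$e((u+3)/8)$ when $\nu=5$, and by $e((u-1)/8)$ when $\nu\ge6$. These sums
are thus supported on $u\equiv5$ and $u\equiv1\pmod8$ respectively. By
\eqref{eq:moments}, their mean square on that class is $2^{\nu+2}$. The mean
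of $\sum_\nu4^{-\nu}S(1,U;2^\nu)^2$, conditional on $U$ modulo $8$, is then
\[
 \frac14+\frac14+
 \begin{cases}
 1/4,&U\equiv3,7,\\
 1/8+1/8,&U\equiv5,\\
 1/8+\sum_{\nu\ge6}2^{2-\nu},&U\equiv1.
 \end{cases}
\]
It equals $3/4$ in every case. Since every real character of $\Z_2^\times$
is defined modulo $8$, the lemma follows.
\end{proof}

Call a bounded sequence $\kappa$ \emph{limit-periodic} if there are periodic
sequences $\kappa'$ making
$\limsup_QQ^{-1}\sum_{s\le Q}|\kappa(s)-\kappa'(s)|$ arbitrarily small. Such
a sequence has a mean value $\cM(\kappa)$. For a character $\chi$ of
$\widehat\Z^\times$ and an integer $b\ge1$, put
\[
 \kappa_\chi(s):=\frac{s^3}{J_2(s)^2}\,\E[\chi(U)S(1,U;s)^2],\qquad
 \kappa_{\chi,b}(s):=\kappa_\chi(s)\ind_{(s,b)=1}.
\]

\begin{lemma}\label{lem:mean}
Each $\kappa_{\chi,b}$ is limit-periodic. Its mean is zero when $\chi\ne1$,
and
\begin{equation}\label{eq:zeta2}
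 \sum_{b\ge1}b^{-2}\cM(\kappa_{1,b})=\zeta(2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mult} and \eqref{eq:moments}, $\kappa_1$ is multiplicative. Its
value $\kappa_1(\ell^\nu)=1+O(\ell^{-2})$ is constant for $\nu\ge2$.
Truncating the product over primes shows that $\kappa_1$ is a uniform limit
of periodic sequences. Since
$\sum_{(b,s)=1}b^{-2}=\zeta(2)\prod_{\ell\mid s}(1-\ell^{-2})$,
Lemma~\ref{lem:local} evaluates the left side of \eqref{eq:zeta2} as
\[
 \zeta(2)\prod_\ell\left(1-\frac1\ell\right)
 \left(1+\frac{\ell+1}{\ell^2(1-\ell^{-2})}\right)=\zeta(2).
\]

Let $\chi$ have conductor $m>1$. Then $|\kappa_\chi|\le\kappa_1$, and
$\kappa_\chi(s)=0$ unless $m\mid s$. We may therefore assume $(b,m)=1$.
Write $s=s_0s_1$, where $s_0\mid m^\infty$ and $(s_1,m)=1$. By
\eqref{eq:mult},
\[
 \kappa_{\chi,b}(s)=\kappa_\chi(s_0)\,\chi(s_1)^2\kappa_{1,b}(s_1).
\]
The density of the integers with $s_0>Z$ tends to zero as $Z\to\infty$.
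Hence this sequence is limit-periodic, and its mean is
\[
 \sum_{s_0\mid m^\infty}\frac{\kappa_\chi(s_0)}{s_0}\cdot
 \cM\bigl(\ind_{(\cdot,m)=1}\,\chi^2\kappa_{1,b}\bigr).
\]
On the integers prime to $m$, the sequence $\kappa_{1,b}$ is a uniform limit
of sequences with period prime to $m$. The second factor thus vanishes if
$\chi^2\ne1$. If $\chi$ is real, the first factor is a product over
$\ell\mid m$, and it vanishes by Lemma~\ref{lem:local}.
\end{proof}

\begin{proposition}\label{prop:variance}
Put
\[
 v_B:=\frac1{\pi^2}\left(\frac1M-2\gamma\right)
       \sum_{b=1}^B\frac{\cM(\kappa_{1,b})}{b^2}.
\]
For each $j$,
\[
 \E|V_j/\log h-v_B|^2\longrightarrow0,\qquad
 \E_X|V_j/\log h-v_B|^2\longrightarrow0.
\]
Moreover $v_B\le1/M$, and $(M-B-2)v_B\to1/6$ as $B\to\infty$.
\end{proposition}

\begin{proof}
For a fixed character $\chi$,
\[
 \E[\chi(U)V_j]=\frac2{\pi^2}\sum_{b=1}^B\frac{\bar\chi(b)^2}{b^2}
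 \sum_{h^{j/M}<s/b\le h^{(j+1)/M-2\gamma}}
 \frac{\kappa_{\chi,b}(s)}s\sin^2\frac{\pi bh}s.
\]
Here $\log s/\log h$ stays in a compact subset of $(0,1)$. Van der Corput's
derivative tests \cite[Theorems~5.9 and~5.13]{Titchmarsh} therefore give a
power saving for $\sum e(bh/s)$, over any subinterval of a dyadic range and
in any fixed residue class. Approximating $\kappa_{\chi,b}$ by periodic
sequences and summing by parts, we find that the inner sum is
\[
 \left(\tfrac12\cM(\kappa_{\chi,b})(1/M-2\gamma)+o(1)\right)\log h.
\]
By Lemma~\ref{lem:mean}, every fixed Fourier coefficient of
$V_j/\log h-v_B$ tends to zero.

It remains to control large conductors. The component of $S_\xi^2$ of
conductor exactly $m$ vanishes unless $m\mid s$. It is a projection of the
conditional expectation of $S_\xi^2$ given the coordinates at the primes
dividing $m$. With $s=s_0s_1$ as before, that expectation is at most
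$\tau(s_0)^2s$, by \eqref{eq:Weil} and \eqref{eq:moments}. The corresponding
component of $V_j$ therefore has norm
\[
 \ll_B\sum_{m\mid s_0\mid m^\infty}\frac{\tau(s_0)^2}{s_0}\,\log h
 \ll_Bm^{-3/4}\log h.
\]
These components are orthogonal, and $\sum m^{-3/2}$ converges. This proves
the first limit. The second follows from Lemma~\ref{lem:transfer}, and the
assertions about $v_B$ follow from \eqref{eq:zeta2}.
\end{proof}

\section{Convergence to the Gaussian law}\label{sec:clt}

In this section, $\|\cdot\|_q$ is the $L^q$ norm for the uniform probability
measure on $I_X$. Put $Y:=|I_X|\ge2\sqrt X$. Fix a nonnegative Schwartz
function $\psi$ with $\psi\ge1$ on $[-1/2,1/2]$ and with $\widehat\psi$
supported in $[-1,1]$. Then
\begin{equation}\label{eq:majorant}
 \|g\|_2^2\le\frac1Y\int_\R\psi(x/Y)|g(x)|^2\,dx.
\end{equation}
By \eqref{eq:smax}, the frequencies of a block are more than $1/Y$ apart
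when $X$ is large. Consequently
\begin{equation}\label{eq:Bessel}
 \Bigl\|\sum_{\xi\in\Xi_j}c_\xi e(\xi x)\Bigr\|_2^2\ll\sum|c_\xi|^2.
\end{equation}

\subsection{A fourth-moment estimate}
We use Heath-Brown's theorem on Cayley's cubic surface \cite{HB}, in the
following weak form. The equation
\begin{equation}\label{eq:Cayley}
 \frac1{n_1}+\frac1{n_2}+\frac1{n_3}+\frac1{n_4}=0,\qquad0<|n_i|\le T,
\end{equation}
has $O(T^{1+\varepsilon})$ integer solutions in which no two terms sum to
zero.

\begin{lemma}\label{lem:fourth}
Let $|\beta(\xi,\xi')|\le1$, with $\beta$ independent of $u$ and $x$, and
put
\[
 \cQ(x):=\sum_{\substack{\xi,\xi'\in\Xi_j\\ \xi+\xi'\ne0}}
 \beta(\xi,\xi')\,a_\xi a_{\xi'}\,e((\xi+\xi')x).
\]
For $X$ large in terms of $B$,
\[
 \E_X\|\cQ\|_2^2\ll
 B\sum_{\xi+\xi'\ne0}|\beta(\xi,\xi')|^2\,\E|a_\xi a_{\xi'}|^2
 +O_B(h^{-1/(2M)}).
\]
\end{lemma}

\begin{proof}
For fixed $x$, the characters occurring in $\cQ(x)$ have conductor at most
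$B^2h^{2-2/B}\le X^{1/2-1/(3B)}$. Lemma~\ref{lem:transfer} replaces $\E_X$
by $\E$ at the cost of a factor $O(B)$. By \eqref{eq:majorant}, it then
suffices to bound
\[
 \sum_{|\xi_1+\xi_2-\xi_3-\xi_4|\le1/Y}
 |\beta(\xi_1,\xi_2)\beta(\xi_3,\xi_4)|\,
 \bigl|\E[a_{\xi_1}a_{\xi_2}\overline{a_{\xi_3}a_{\xi_4}}]\bigr|,
\]
where $\xi_i=b_i/s_i\in\Xi_j$ and $\xi_1+\xi_2\ne0\ne\xi_3+\xi_4$. The terms
with $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$ give the first term of the asserted
bound.

\emph{Other exact relations.}
Suppose that $\xi_1+\xi_2=\xi_3+\xi_4$ and $\xi_1\ne\xi_3,\xi_4$. The
integers $B!/\xi_1$, $B!/\xi_2$, $-B!/\xi_3$, $-B!/\xi_4$ solve
\eqref{eq:Cayley}, and no two terms cancel. There are therefore
$O_B(h^{(j+1)/M+\varepsilon})$ such quadruples. Each contributes
$O_B(h^{-2j/M+\varepsilon})$ by \eqref{eq:abound}. Since $j\ge2$, their
total is $O_B(h^{-1/M+2\varepsilon})$.

\emph{Inexact relations.}
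Now $0<|\xi_1+\xi_2-\xi_3-\xi_4|\le1/Y$, so $\lcm(s_1,\dots,s_4)\ge Y$.
Write $s_1s_2s_3s_4=kn$, where $k$ is the product of the primes dividing the
left side exactly once, and $n$ is squarefull. By \eqref{eq:mult}, the
expectation of $\prod_iS_{\xi_i}$ factors over primes.

Let $\ell^\nu$ be the largest power of $\ell$ dividing any $s_i$. If
$\nu\ge2$ and $\ell^\nu$ divides only one $s_i$, then the factor at $\ell$
is zero. Indeed, one Kloosterman sum involves only conductor $\ell^\nu$,
while the others are defined modulo $\ell^{\nu-1}$. Thus a nonzero term has
$\lcm(s_1,\dots,s_4)^2\le k\,s_1s_2s_3s_4$. By \eqref{eq:smax} and
$Y^2\ge h^4$, this forces $k\gg_Bh^{4/B}$.

Use the first formula of \eqref{eq:moments} at the primes dividing $k$, and
\eqref{eq:Weil} at the others. This gives
\[
 \bigl|\E[a_{\xi_1}a_{\xi_2}\overline{a_{\xi_3}a_{\xi_4}}]\bigr|
 \ll_B\frac{h^\varepsilon}{kn}\,\frac{\sqrt n}{\varphi(k)}
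 \ll_Bh^{2\varepsilon}k^{-2}n^{-1/2}.
\]
Each pair $(k,n)$ arises from $O_B(h^\varepsilon)$ quadruples. The sum of
$n^{-1/2}$ over squarefull $n\ll_Bh^4$ is $O_B(\log h)$. The inexact
relations therefore contribute $O_B(h^{-4/B+4\varepsilon})$.
\end{proof}

\subsection{Martingale approximation}
For $2\le j\le M-B$, bisect $I_X$ repeatedly until the cells have a common
length $L_j$ with
\[
 \tfrac12h^{j/M-\gamma}<L_j\le h^{j/M-\gamma}.
\]
Let $\Pi_j$ denote averaging over these cells. The partitions are nested,
and
\begin{equation}\label{eq:separation}
 L_j|\xi|\le h^{-\gamma},\qquad L_{j+1}|\xi|\ge\tfrac12h^\gamma
 \qquad(\xi\in\Xi_j).
\end{equation}
For each fixed prime, the functions
\[
 d_j:=\Pi_jf_j-\Pi_{j+1}f_j
\]
are martingale differences on $I_X$, when listed in order of decreasing $j$.
Their conditional variances are $\Pi_{j+1}(d_j^2)$.

\begin{lemma}\label{lem:martingale}
For each $j$, $\|f_j-d_j\|_2\to0$ uniformly in $p\in\cP_X$. Moreover,
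\begin{gather}
 \E_X\bigl\|\Pi_{j+1}(d_j^2)-v_B\log h\bigr\|_1=o(\log h),
 \label{eq:condvar}\\
 \limsup\frac1{(\log h)^2}\,\E_X\sum_j\|d_j\|_4^4\ll\frac1B.
 \label{eq:Lyapunov}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi$ average over cells of length $L$, and let $g$ be smooth with a
primitive $G$. Then
\begin{equation}\label{eq:cells}
 \|g-\Pi g\|_2\le L\|g'\|_2,\qquad
 \|\Pi g\|_2^2\ll L^{-2}\|G\|_2^2+L^{-1}\|G\|_2\|g\|_2.
\end{equation}
The first bound is Poincar\'e's inequality. For the second, note that on
each cell $|\Pi g|\le2L^{-1}\sup|G|$ and
$\sup|G|^2\le L^{-1}\int|G|^2+2\int|Gg|$.

Apply \eqref{eq:cells} to $f_j$ and its termwise primitive. By
\eqref{eq:Bessel}, \eqref{eq:separation} and \eqref{eq:abound},
\[
 \|f_j-d_j\|_2^2\ll h^{-\gamma}V_j\ll_Bh^{\varepsilon-\gamma}.
\]
This proves the first assertion. Since $\|f_j\|_2\ll_Bh^\varepsilon$, it
also gives $\|d_j^2-f_j^2\|_1\to0$ uniformly in $p$.

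Put $\omega:=h^{\gamma/2}/L_{j+1}$ and write
\[
 f_j^2=V_j+\cQ_1+\cQ_2.
\]
Here $\cQ_1$ contains the pairs with $0<|\xi+\xi'|\le\omega$, and $\cQ_2$
those with $|\xi+\xi'|>\omega$. By \eqref{eq:separation},
$\omega\le2h^{-\gamma/2}|\xi|$ throughout the block. The frequencies of the
block that are comparable in size to $|\xi|$ are $\gg_B\xi^2$ apart. Hence a
given $\xi$ has $O_B(\omega/\xi^2)$ partners $\xi'$ in $\cQ_1$. By
\eqref{eq:abound},
\[
 \sum_{0<|\xi+\xi'|\le\omega}|a_\xi a_{\xi'}|^2
 \ll_Bh^\varepsilon\sum_\xi|a_\xi|^2\frac\omega{|\xi|}
 \ll_Bh^{2\varepsilon-\gamma/2}.
\]
Lemma~\ref{lem:fourth} now gives $\E_X\|\cQ_1\|_2^2\to0$.

Let $G_2$ be the termwise primitive of $\cQ_2$. Lemma~\ref{lem:fourth}
applies to both $\cQ_2$ and $\omega G_2$. With
Proposition~\ref{prop:variance}, it gives
\[
 \E_X\|\cQ_2\|_2^2+\omega^2\,\E_X\|G_2\|_2^2\ll_B(\log h)^2.
\]
By \eqref{eq:cells},
$\E_X\|\Pi_{j+1}\cQ_2\|_2^2\ll_Bh^{-\gamma/2}(\log h)^2$. We conclude that
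$\E_X\|\Pi_{j+1}(d_j^2)-V_j\|_1\to0$. Proposition~\ref{prop:variance} then
yields \eqref{eq:condvar}.

Finally $\|d_j\|_4\le2\|f_j\|_4$. Lemma~\ref{lem:fourth} with $\beta=1$
gives
\[
 \E_X\|f_j\|_4^4\ll\E_XV_j^2+B\,\E V_j^2+o(1)
 \ll(BM^{-2}+o(1))(\log h)^2.
\]
There are fewer than $M=B^2$ blocks, so \eqref{eq:Lyapunov} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We use the martingale central limit theorem \cite[Corollary~3.1]{HH} in the
following form. For every $\varepsilon>0$ there is $\eta>0$ such that any
finite sequence of real martingale differences $y_i$, with conditional
variances $\sigma_i^2$ and with
\[
 \sum_i\|y_i\|_4^4+\Bigl\|\sum_i\sigma_i^2-1\Bigr\|_1\le\eta,
\]
has a sum whose distribution function is uniformly within $\varepsilon$ of
$\Phi$.

Put
\[
 y_j:=\sqrt{\frac6{\log h}}\,d_j,\qquad
 Z_p(x):=\frac{\pi\sqrt6\,\Delta_p(x,h)}{\sqrt{(4p-x^2)\log h}}.
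\]
There are $M-B-2$ blocks. By Proposition~\ref{prop:approx} and
Lemma~\ref{lem:martingale}, the upper limit of
\[
 \E_X\left[\sum_j\|y_j\|_4^4+\Bigl\|\sum_j\Pi_{j+1}(y_j^2)-1\Bigr\|_1
 +\Bigl\|Z_p-\sum_jy_j\Bigr\|_2^2\right]
\]
is at most $|6(M-B-2)v_B-1|+O(1/B)$. This tends to zero as $B\to\infty$, by
Proposition~\ref{prop:variance}. Apply Markov's inequality in $p$, and then
the martingale theorem for each prime outside the exceptional set. Since
$Z_p$ does not depend on $B$, we obtain \eqref{eq:clt} with $\PP_p$ replaced
by the uniform measure on $I_X$.

To pass to the Hasse interval, cover $(X,2X]$ by $O(1/\delta)$ ranges
$(X',(1+\delta)X']$ with $X\le X'<2X$. Apply the preceding result with $X'$
in place of $X$. For $p$ in such a range, $\PP_p(I_{X'})\ge1-\delta$. Hence
the upper limit of the left side of \eqref{eq:clt} is at most $\delta$.
Let $\delta\downarrow0$.
\end{proof}

\section{The order of the error term}

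\subsection{The upper bound}
Put $K:=X^{c_0/5}$ and $h:=\sqrt X/K$, with $c_0$ as in \eqref{eq:TZ}. Let
$\phi$ be a smooth probability density supported in $[1,2]$, and define
\[
 \overline R_p(x):=\int\phi(v)R_p(x+vh)\,dv.
\]

\begin{lemma}\label{lem:smooth}
Uniformly for $x\in I_X$, $\|\overline R_p(x)\|_X^2\ll X\log X$.
\end{lemma}

\begin{proof}
The function $g(t):=\int\phi(v)\ind_{t\le x+vh}\,dv$ is monotone, and
$g^{(i)}\ll_ih^{-i}$. For $X\le y\le2X$ expand
\[
 g(2\sqrt y\cos\theta)=\sum_{k\ge0}\alpha_k(y)U_k(\cos\theta),\qquad
 \alpha_k(y):=\frac2\pi\int_0^\pi
 g(2\sqrt y\cos\theta)\sin\theta\,\sin((k+1)\theta)\,d\theta.
\]
Bounded variation, repeated integration by parts, and differentiation under
the integral give, for $k\ge1$,
\[
 \alpha_k(y)\ll\min\bigl(k^{-1},(K/k)^A\bigr),\qquad\alpha_k'(y)\ll K/X.
\]
By \eqref{eq:Deuring}, the term $k=0$ cancels the semicircle integral. By
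\eqref{eq:ES} and Deligne's bound,
\[
 \overline R_p(x)=-2\sqrt p\sum_{\substack{2\le k\le K^2\\k\text{ even}}}
 \alpha_k(p)\sum_{f\in\mathcal B_{k+2}}\lambda_f(p)+O(1).
\]
Put $T:=K^5$, and cover $(X,2X]$ by $O(T)$ intervals $(y,ye^{1/T}]$ with
$X\le y\le2X$. On each of them, replace $\alpha_k(p)$ by $\alpha_k(y)$. This
changes the double sum by $O(\sum_{k\le K^2}kK/T)=O(1)$. Since
\[
 \sum_{2\le k\le K^2}|\mathcal B_{k+2}|\,\alpha_k(y)^2
 \ll\sum_{k\le K^2}k^{-1}\ll\log X,
\]
the lemma follows by summing \eqref{eq:TZ} over the intervals.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
Proposition~\ref{prop:short} and Minkowski's inequality give
\[
 \|R_p(x)-\overline R_p(x)\|_X
 \le\int\phi(v)\|\Delta_p(x,vh)\|_X\,dv\ll\sqrt{X\log X}.
\]
Together with Lemma~\ref{lem:smooth}, this proves \eqref{eq:upper}.

For the upper bound in \eqref{eq:order}, cover $(X,2X]$ by the ranges
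$(X',(1+\delta)X']$ used above. Chebyshev's inequality and \eqref{eq:upper}
give
\[
 \E_X\,\PP_p\bigl(|R_p(x)|>C\sqrt{p\log p}\bigr)\le\delta+O_\delta(C^{-2}).
\]
This is less than $\varepsilon/2$ if $\delta$ is small and then $C$ is
large.

For the lower bound, fix an integer $n\ge2$ and a number $\eta>0$. Choose
$p$ uniformly from $\cP_X$, and then choose $x$ according to $\PP_p$.
Consider the events
\[
 A_i:=\bigl\{|R_p(x+iX^{1/5})|<\eta\sqrt{p\log p}\bigr\},\qquad0\le i<n.
\]
If $\alpha$ is the probability of $A_0$, then each $A_i$ has probability
$\alpha+o(1)$, because the shifts are $o(\sqrt X)$. On $A_i\cap A_{i'}$,
with $i<i'$,
\[
 \bigl|\Delta_p\bigl(x+iX^{1/5},(i'-i)X^{1/5}\bigr)\bigr|
 \le2\eta\sqrt{p\log p}.
\]
The set where $4p-x^2<\eta p$ has probability $O(\eta)$. Off this set, the
threshold above is $O(\sqrt\eta)$ times the normalization in
Theorem~\ref{thm:clt}. That theorem therefore bounds the probability of
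$A_i\cap A_{i'}$ by $O(\sqrt\eta)+o(1)$. Bonferroni's inequality gives
\[
 n\alpha\le1+O(n^2\sqrt\eta)+o(1).
\]
Taking $n$ large and then $\eta$ small makes $\alpha<\varepsilon/2$ for all
large $X$. Enlarging $C$ so that $C^{-1}\le\eta$ proves \eqref{eq:order}.
\end{proof}

\end{document}
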